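\documentclass[11pt]{article}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\BetaDist}{\mathrm{Beta}}

\title{Vertex arrival times and power laws: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloem-Reddy and Orbanz determined the limiting degree distribution of preferential attachment graphs whose vertices arrive at prescribed times. We give a one-page proof of their theorem, using only the conditional Borel--Cantelli lemma and the fact that a convex combination of two numbers lies between them. The same argument covers the linear and the sub-linear regime. It yields almost sure convergence, needs no moment or covariance assumptions, and does not tie the growth exponent of the vertex set to the attachment offset. We also prove their stick-breaking representation, by a short induction.
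\end{abstract}

A \emph{preferential attachment} graph grows by giving new edges to vertices with a probability that increases with degree. In the $(\alpha,T)$-graphs of Bloem-Reddy and Orbanz \cite{BO}, a vertex attracts edges in proportion to its degree minus $\alpha$, and new vertices appear at times $T_1<T_2<\dots$ that are chosen in advance. The central result on these graphs, Theorem~9 of \cite{BO}, states that the degrees follow a power law whose exponent is determined by $\alpha$ and the growth of $T$. For linearly growing $T$, its proof passes through a representation by beta variables, three approximation lemmas and a Poisson process limit. The sub-linear case is referred to the theory of exchangeable partitions.

The purpose of this note is to show that none of these tools is needed. Two observations suffice:
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item The number of vertices of degree \emph{greater than} $d$ counts how often a vertex of degree \emph{equal to} $d$ has been selected. It is therefore close to a sum of conditional probabilities.
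\item The difference between this sum and its predicted value is updated by convex combinations. It therefore cannot outgrow the errors that are fed into it.
\end{enumerate}
The arrival times enter through a single elementary sum. No expected degree counts, variances or concentration inequalities are involved.

Section~\ref{sec:model} defines the model and states the representation result of \cite{BO}. We include a proof because it is the other principal result of that paper, but we do not use it afterwards.

Section~\ref{sec:degrees} states the main result, Theorem~\ref{thm:degrees}, and compares its proof with earlier ones. Section~\ref{sec:examples} gives examples, and Appendix~\ref{app:proofs} contains all proofs. The growth of the degrees of individual vertices \cite[Section~3.2]{BO} is a separate question and is not treated here.

\section{Graphs with given arrival times}
\label{sec:model}

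We encode a multigraph by the sequence $L_1,L_2,\dots$ of its edge ends, so that the $n$th edge is $(L_{2n-1},L_{2n})$. The first $n$ edges form the graph $G_n$, with vertex set $\V(G_n)$. Let $\bbT$ be the set of integer sequences $1=t_1<t_2<\dots$, which may equal $\infty$ from some index on. For $t\in\bbT$, write
\[
  k_n:=\#\{j: t_j\le n\}
  \qquad\text{and}\qquad
  D_j(n):=\#\{i\le n: L_i=j\}
\]
for the number of vertices and the degree of vertex $j$ after $n$ edge \emph{ends} have been placed.

\subsection{The attachment rule}

Fix $\alpha<1$ and $t\in\bbT$. In an \textbf{$(\alpha,t)$-graph}, $L_{t_j}=j$ whenever $t_j$ is finite, and all other ends are drawn according to
\begin{equation}\label{eq:rule}
  \bbP[L_{n+1}=j\mid L_1,\dots,L_n]=h_n\,(D_j(n)-\alpha)
  \qquad\text{for } j\le k_n\;,
\end{equation}
where
\[
  h_n:=\begin{cases}
    0 & \text{if $n+1$ is an arrival time,}\\
    1/(n-\alpha k_n) & \text{otherwise.}
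  \end{cases}
\]
Equation \eqref{eq:rule} also holds at arrival times, where both sides vanish. Since $n-\alpha k_n\ge n\min\{1,1-\alpha\}$, we have $h_n\to0$.

The law of this graph is denoted $\DB(\alpha,t)$. For a random element $T$ of $\bbT$, an \textbf{$(\alpha,T)$-graph} is obtained by drawing $T$ first and then sampling from $\DB(\alpha,T)$.

\subsection{Representation by beta variables}

Put $\Psi_1:=1$, and for those $j\ge2$ with $t_j<\infty$ take independent variables
\begin{equation}\label{eq:psi}
  \Psi_j\sim\BetaDist\bigl(1-\alpha,\;t_j-1-(j-1)\alpha\bigr)\;.
\end{equation}
The points $W_{j,k}:=\prod_{i=j+1}^k(1-\Psi_i)$, for $0\le j\le k$, cut $[0,1)$ into intervals $I_{j,k}:=[W_{j-1,k},W_{j,k})$ of length $\Psi_jW_{j,k}$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform on $[0,1)$ and independent of $\Psi=(\Psi_j)$. Define a graph $H(\alpha,t)$ by setting $L_n:=k_n$ if $n$ is an arrival time, and otherwise letting $L_n$ be the index $j$ with $U_n\in I_{j,k_n}$.

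\begin{theorem}[{\cite[Theorem 2]{BO}}]\label{thm:rep}
For all $\alpha<1$ and $t\in\bbT$, the graph $H(\alpha,t)$ has law $\DB(\alpha,t)$. Hence, for random $T$, a graph is an $(\alpha,T)$-graph if and only if it has the law of $H(\alpha,T)$.
\end{theorem}

The variables \eqref{eq:psi} occur in the work of Griffiths and Span\`o \cite{GS} on Gibbs partitions. Representations of this kind have been proved in two ways. Berger, Borgs, Chayes and Saberi \cite{BBCS} and S\'enizergues \cite{Sen} apply de Finetti's theorem to a family of nested P\'olya urns. In \cite{BO}, the probability of a finite graph is computed under both models as a product of gamma functions.

Our proof checks one step of the attachment rule, and needs neither de Finetti's theorem nor these products. It rests on the classical conjugacy of the beta distribution. The posterior law that serves as induction hypothesis was recorded by Bloem-Reddy, Foster, Mathieu and Teh \cite{BFMT}, who read it off the joint density for use in a Gibbs sampler. The existing proofs of Theorem~\ref{thm:rep} are already short, and the saving is smaller than for the theorem below.

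\section{Degree frequencies}
\label{sec:degrees}

Let $m_d(n)$ be the number of vertices of degree $d$ in $G_n$. As in \cite{BO}, the graph is called \textbf{$\varepsilon$-dense} if $n/|\V(G_n)|^{\varepsilon}$ has a positive, finite upper limit. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

\subsection{Sparsity and power laws}

For $\gamma>0$ and $d\ge1$, define
\begin{equation}\label{eq:p}
  p_d:=\gamma\,\frac{\Gamma(d-\alpha)\,\Gamma(1-\alpha+\gamma)}{\Gamma(d+1-\alpha+\gamma)\,\Gamma(1-\alpha)}\;.
\end{equation}
By Stirling's formula, $p_d\sim\gamma\,\frac{\Gamma(1-\alpha+\gamma)}{\Gamma(1-\alpha)}\,d^{-(1+\gamma)}$ as $d\to\infty$.

\begin{theorem}\label{thm:degrees}
Let $G$ be an $(\alpha,T)$-graph with $\alpha<1$. Suppose that $T_j/j^{1/\sigma}\to\mu$ almost surely, where $\sigma\in(0,1]$ and $\mu\in(0,\infty)$, with $\mu>1$ if $\sigma=1$. Set
\[
  \gamma:=\begin{cases}
    \sigma & \text{if }\sigma<1\;,\\
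    (\mu-\alpha)/(\mu-1) & \text{if }\sigma=1\;.
  \end{cases}
\]
Then, almost surely, $G$ is $(1/\sigma)$-dense and
\[
  \frac{m_d(n)}{|\V(G_n)|}\;\xrightarrow[n\to\infty]{}\;p_d
  \qquad\text{for every }d\ge1\;.
\]
The limit is a probability distribution with power law exponent $\eta=1+\gamma$, which lies in $(1,2)$ if $\sigma<1$ and in $(2,\infty)$ if $\sigma=1$.
\end{theorem}

\begin{remark}
This contains Theorem~9 of \cite{BO}. For $\sigma=1$, formula \eqref{eq:p} is the law $p^\gamma_d$ of that paper. For $\sigma=\alpha\in(0,1)$, it reduces to their
$p^\alpha_d=\alpha\,\Gamma(d-\alpha)/\bigl(d!\,\Gamma(1-\alpha)\bigr)$.
The statement in \cite{BO} gives convergence in probability. It requires $\alpha=\sigma$ in the sub-linear regime, and conditions on the means, variances and covariances of the interarrival times in the linear regime.
\end{remark}

Deriving such limits from a balance equation for degree counts goes back to Simon \cite{Simon}. The standard rigorous version first finds the expected counts and then proves concentration \cite{BRST,CL,vdH}. The usual lemma for the first task \cite[Chapter~3]{CL} asks that the coefficients of the recursion converge. For given arrival times they do not: the increments $k_{n+1}-k_n$ keep switching between $0$ and $1$.

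The closest work outside \cite{BO} concerns $\alpha=0$. Alves, Ribeiro and Sanchis \cite{ARS} obtain \eqref{eq:p}, with error bounds, in a related model where vertices arrive independently with decreasing, regularly varying probabilities. They combine a contraction estimate for the expected counts with Freedman's inequality. Bertoin \cite{Bertoin} studies Simon's algorithm, which is the case $\alpha=0$, with deterministic arrival times. We claim no priority for the limit law in that case.

The counting identity behind observation (i) is also known. It underlies the estimator of Gao, van der Vaart, Castro and van der Hofstad \cite{GVCH}, and martingale decompositions of degree counts appear, for example, in \cite{SV}. Observation (ii) is the elementary stability bound for a linear recursion. What we add is to apply that bound pathwise, to the \emph{summed} balance equation. Summation absorbs the irregularity of the arrival times and removes the need for a separate concentration step.

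\subsection{A note on the hypothesis}

The proof uses the growth assumption on $T$ only to show that $k_n\to\infty$ and
\begin{equation}\label{eq:key}
  \sum_{m<n}h_mk_m\;\sim\;\frac{k_n}{\gamma}\;.
\end{equation}
This condition cannot be weakened. Write $N_d(n):=\#\{j:D_j(n)=d\}$.

\begin{proposition}\label{prop:iff}
Consider an $(\alpha,t)$-graph with $k_n\to\infty$, and let $\gamma\in(0,\infty)$. If \eqref{eq:key} holds, then $N_d(n)/k_n\to p_d$ almost surely for every $d\geq 1$. Conversely, if $N_1(n)/k_n\to p_1$ with positive probability, then \eqref{eq:key} holds.
\end{proposition}

\section{Examples}
\label{sec:examples}

If $t_j=2(j-1)$ for $j\ge2$, the graph is a preferential attachment tree with a loop at its root. Here $\mu=2$, and Theorem~\ref{thm:degrees} gives the familiar exponent $\eta=3-\alpha$.

If the interarrival times are stationary and ergodic with mean $\mu\in(1,\infty)$, the ergodic theorem verifies the hypothesis with $\sigma=1$. Their variance may be infinite, and their correlations may decay arbitrarily slowly.

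If $t_j=j^2$, then $\eta=3/2$ for every $\alpha<1$. In the sub-linear regime, the offset affects the weights $p_d$ but not the exponent.

\begin{thebibliography}{99}\small

\bibitem{ARS} C.~Alves, R.~Ribeiro and R.~Sanchis. Preferential attachment random graphs with edge-step functions. arXiv:1704.08276, 2017.

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42:1--40, 2014.

\bibitem{Bertoin} J.~Bertoin. Scaling exponents of step-reinforced random walks. \emph{Probab. Theory Related Fields} 179:295--315, 2021.

\bibitem{BFMT} B.~Bloem-Reddy, A.~Foster, E.~Mathieu and Y.~W.~Teh. Sampling and inference for Beta Neutral-to-the-Left models of sparse networks. \emph{UAI}, 2018. arXiv:1807.03113.

\bibitem{BO} B.~Bloem-Reddy and P.~Orbanz. Preferential attachment and vertex arrival times. arXiv:1710.02159, 2017.

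\bibitem{BRST} B.~Bollob\'as, O.~Riordan, J.~Spencer and G.~Tusn\'ady. The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18:279--290, 2001.

\bibitem{CL} F.~Chung and L.~Lu. \emph{Complex Graphs and Networks}. American Mathematical Society, 2006.

\bibitem{GVCH} F.~Gao, A.~van der Vaart, R.~Castro and R.~van der Hofstad. Consistent estimation in general sublinear preferential attachment trees. \emph{Electron. J. Stat.} 11:3979--3999, 2017.

\bibitem{GS} R.~C.~Griffiths and D.~Span\`o. Record indices and age-ordered frequencies in exchangeable Gibbs partitions. \emph{Electron. J. Probab.} 12:1101--1130, 2007.

\bibitem{vdH} R.~van der Hofstad. \emph{Random Graphs and Complex Networks}, Vol.~1. Cambridge University Press, 2017.

\bibitem{Sen} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. arXiv:1904.07115, 2019.

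\bibitem{SV} S.~Sethuraman and S.~C.~Venkataramani. On the growth of a superlinear preferential attachment scheme. arXiv:1704.05568, 2017.

\bibitem{Simon} H.~A.~Simon. On a class of skew distribution functions. \emph{Biometrika} 42:425--440, 1955.

\bibitem{Williams} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:rep}}

The $\BetaDist(a,b)$ law $\beta_{a,b}$ satisfies
\begin{equation}\label{eq:tilt}
  x\,\beta_{a,b}(dx)=\frac{a}{a+b}\,\beta_{a+1,b}(dx)\;,\qquad
  (1-x)\,\beta_{a,b}(dx)=\frac{b}{a+b}\,\beta_{a,b+1}(dx)\;.
\end{equation}

\begin{proof}
Consider $H(\alpha,t)$ after $n$ steps, and abbreviate $k=k_n$, $w_j=D_j(n)-\alpha$ and $s_j=w_1+\dots+w_j$. Thus $s_k=n-\alpha k$. We show by induction on $n$:
\begin{quote}
Given $L_1,\dots,L_n$, the $\Psi_j$ are independent, with law $\beta_{w_j,s_{j-1}}$ for $2\le j\le k$ and with their original law \eqref{eq:psi} for $j>k$.
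\end{quote}
This is clear for $n=1$. If $n+1=t_{k+1}$, then $L_{n+1}$ is deterministic and the conditional law does not change. The claim persists, because the parameters of $\Psi_{k+1}$ in \eqref{eq:psi} are $1-\alpha=w_{k+1}$ and $n-\alpha k=s_k$.

Otherwise, given $\Psi$ and $L_1,\dots,L_n$, the event $L_{n+1}=j$ has probability $\Psi_j\prod_{i=j+1}^k(1-\Psi_i)$. Multiply the conditional law of $\Psi$ by this function. By \eqref{eq:tilt}, the first parameter of $\Psi_j$ and the second parameters of $\Psi_{j+1},\dots,\Psi_k$ each increase by one, and the resulting measure has total mass
\[
  \frac{w_j}{s_j}\prod_{i=j+1}^k\frac{s_{i-1}}{s_i}=\frac{w_j}{s_k}=\frac{D_j(n)-\alpha}{n-\alpha k}\;.
\]
(For $j=1$, use $\Psi_1=1=w_1/s_1$.) The change of parameters is exactly that caused by adding one to $w_j$, so Bayes' rule completes the induction. The total mass is $\bbP[L_{n+1}=j\mid L_1,\dots,L_n]$, and it agrees with \eqref{eq:rule}. Hence $H(\alpha,t)$ has law $\DB(\alpha,t)$. For random $T$, condition on $T$.
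\end{proof}

\subsection{Proof of Theorem \ref{thm:degrees}}

The only probabilistic tool is L\'evy's conditional Borel--Cantelli lemma.

\begin{lemma}[{\cite[Theorem 12.15]{Williams}}]\label{lem:levy}
Let $(\mathcal F_n)$ be a filtration and $A_n\in\mathcal F_n$. Let $Z_n$ be the number of events among $A_1,\dots,A_n$ that occur, and $Y_n:=\sum_{m\le n}\bbP[A_m\mid\mathcal F_{m-1}]$. Almost surely, either both sequences are bounded, or $Y_n\to\infty$ and $Z_n\sim Y_n$.
\end{lemma}

Let $q_0:=1$ and $q_d:=\prod_{i=1}^d\frac{i-\alpha}{i-\alpha+\gamma}$. From $\Gamma(x+1)=x\Gamma(x)$, the weights \eqref{eq:p} satisfy
\begin{equation}\label{eq:pq}
  (d-\alpha)\,p_d=\gamma\,q_d
  \qquad\text{and}\qquad
  p_d+q_d=q_{d-1}\;.
\end{equation}
Since $q_d\to0$, they sum to one.

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
By conditioning on $T$, we may assume that $T=t$ is deterministic, with $t_j\sim\mu j^{1/\sigma}$. From $t_{k_n}\le n<t_{k_n+1}$ we get $k_n\sim(n/\mu)^\sigma$. As $|\V(G_n)|=k_{2n}$, it follows that $n/|\V(G_n)|^{1/\sigma}\to\mu/2$, which is the density claim. As $m_d(n)=N_d(2n)$, it remains to prove that $N_d(n)/k_n\to p_d$ almost surely.

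\medskip\noindent
\emph{Step 1: The arrival times satisfy \eqref{eq:key}.}
The sum in \eqref{eq:key} has $n-k_n$ non-zero terms, each of the form $k_m/(m-\alpha k_m)$. If $\sigma=1$, these terms tend to $1/(\mu-\alpha)$, and $n-k_n\sim(\mu-1)k_n$, so \eqref{eq:key} holds. If $\sigma<1$, then $k_m/(m-\alpha k_m)\sim\mu^{-\sigma}m^{\sigma-1}$, and the sum of this over all $m<n$ is asymptotic to $k_n/\sigma$. The $k_n-1$ terms that must be omitted belong to a sequence tending to zero. They contribute $o(k_n)$, and \eqref{eq:key} holds again.

\medskip\noindent
\emph{Step 2: Counting.}
Let $N_{>d}(n):=\#\{j:D_j(n)>d\}$. Fix $d\ge1$ and put $c_m:=(d-\alpha)h_m$. At step $m+1$, the count $N_{>d}$ rises by one if a vertex of degree $d$ is selected, and is unchanged otherwise. By \eqref{eq:rule}, the conditional probability of a rise is $c_mN_d(m)$. Since $N_{>d}(n)\le k_n$ and $k_n\to\infty$, both alternatives of Lemma~\ref{lem:levy} give
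\begin{equation}\label{eq:count}
  \sum_{m<n}c_mN_d(m)=N_{>d}(n)+o(k_n)\qquad\text{almost surely.}
\end{equation}
Fix an outcome for which \eqref{eq:count} holds for all $d$. The rest of the proof is deterministic.

\medskip\noindent
\emph{Step 3: Induction on $d$.}
Assume that $N_{>d-1}(n)=q_{d-1}k_n+o(k_n)$, which is true for $d=1$. Define
\[
  x_n:=N_d(n)-p_dk_n
  \qquad\text{and}\qquad
  y_n:=\sum_{m<n}c_mx_m\;.
\]
By \eqref{eq:count}, \eqref{eq:key} and the first identity in \eqref{eq:pq},
\begin{equation}\label{eq:y}
  y_n=N_{>d}(n)-q_dk_n+o(k_n)\;.
\end{equation}
Add $x_n$ to both sides. The second identity in \eqref{eq:pq} and the induction hypothesis give
\[
  r_n:=x_n+y_n=N_{>d-1}(n)-q_{d-1}k_n+o(k_n)=o(k_n)\;.
\]
Now
\[
  y_{n+1}=y_n+c_nx_n=(1-c_n)\,y_n+c_n\,r_n\;.
\]
Since $h_n\to0$, there is an $n_0$ such that $0\le c_n\le1$ for $n\ge n_0$. From then on, $y_{n+1}$ lies between $y_n$ and $r_n$, so
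\[
  |y_n|\le|y_{n_0}|+\max_{m\le n}|r_m|\qquad\text{for }n\ge n_0\;.
\]
The right-hand side is $o(k_n)$, because $k_n$ is non-decreasing and unbounded. By \eqref{eq:y}, this is the induction hypothesis for $d+1$. It also gives $x_n=r_n-y_n=o(k_n)$, that is, $N_d(n)/k_n\to p_d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iff}}

\begin{proof}
Steps 2 and 3 above prove the first claim. For the converse, note that Step 2 does not use \eqref{eq:key}. Choose an outcome for which \eqref{eq:count} holds and $N_1(n)\sim p_1k_n$. Then $N_{>1}(n)\sim q_1k_n$, and \eqref{eq:count} with $d=1$ reads
\[
  (1-\alpha)\sum_{m<n}h_mN_1(m)\sim q_1k_n\;.
\]
The sum diverges, so $N_1(m)$ may be replaced by $p_1k_m$. Since $(1-\alpha)p_1=\gamma q_1$, this is \eqref{eq:key}.
\end{proof}

\end{document}
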